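# Large forces in the α-model of non-cohesive granular materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The α-model is a lattice model of static granular matter in which forces and torques balance at every cell. Its simulations use a cutoff $K$ on the number of random trials per cell, and they suggest an exponential tail for the weight distribution, as in the $q$-model. It is proved here that this tail cannot persist for any finite $K$, unless the randomization itself dies out with depth. Cells carrying $s$ times the mean weight occur at arbitrarily large depths with probability at least $\exp(-Cs^{8/9}\log s)$. A limiting distribution therefore has no finite exponential moment. For the model without a cutoff it is proved, with no further assumption, that some exponential moment is unbounded in depth, which excludes a Gaussian tail.

---

The forces in a static pile of grains are broadly distributed, and the frequency of very large forces is a standard test of statistical models. The scalar $q$-model [1] predicts an exponential tail. It balances only vertical forces, however, so one must ask whether the prediction survives the other conditions of equilibrium.

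Socolar introduced the α-model to address this question [2]. At each cell one tries up to $K$ times to draw a random solution of the force and torque equations. If all trials fail, the incoming forces are continued along straight rays. With $K=1000$, this "direct solution" was needed at about 3% of the cells. The simulations reproduced Janssen scaling in a silo and gave $P(w)\sim e^{-1.3w}$ for the normalized weight in a wide box. Ref. [2] argues that this decay continues to arbitrarily large $w$ and that a large cutoff is harmless, while noting the absence of a proof.

The evidence from related vector models is also numerical. Nguyen and Coppersmith [3] and Narayan [4] found vertical forces consistent with exponential tails. Claudin *et al.* [5] found tails $\exp(-w^\beta)$ with $\beta\ge1$. The force network ensemble, which is not built layer by layer, shows a Gaussian tail in two dimensions [6,7]. The proposed tails have thus been exponential or lighter. To my knowledge, no bound has been proved for the α-model.

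This paper gives two such bounds. The first holds for every finite $K$, and so covers all the simulations of Ref. [2]. It shows that either the direct solution eventually takes over from the random one, or the tail is heavier than every exponential. The mechanism is that strong force chains are rarely randomized, and a few adjacent chains capture nearly all of one component of the force that meets them. The second bound shows that for $K=\infty$ the tail cannot be uniformly lighter than exponential.

Section I puts the cell rule in a convenient form. Section II treats finite $K$, and Section III treats $K=\infty$. Section IV discusses what remains open. An estimate needed in Section III is derived in the Appendix.

## I. THE CELL RULE IN CORNER VARIABLES

### A. Balance equations

A cell is a square standing on one corner. Edges of type 1 are normal to the direction $\mathbf e_1$ (down and left), and edges of type 2 are normal to $\mathbf e_2$ (down and right). The upper edges carry normal forces $N_i$, tangential forces $T_i$ and couples $C_i$. The lower edges carry $n_i,t_i,c_i$. Every cell has weight $mg$, acting at its center. With $\gamma=mg/\sqrt2$, the equations of Ref. [2] are

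$$
\begin{gathered}
n_1+t_2=A\equiv N_1+T_2+\gamma,\qquad n_2+t_1=B\equiv N_2+T_1+\gamma,\\
t_1-c_1-t_2+c_2=T_2-T_1+C_2-C_1,
\end{gathered}\tag{1}
$$

subject to $t_i\ge0$ and $|c_i|\le n_i$. The two force components are nonnegative and separately conserved. They will be called the $A$-force and the $B$-force. Put $W=A+B$.

Divide each normal force between the two ends of its edge:

$$a=\tfrac12(N_1-C_1),\quad \bar a=\tfrac12(N_1+C_1),\quad b=\tfrac12(N_2-C_2),\quad \bar b=\tfrac12(N_2+C_2).$$

Primes denote the same quantities on the lower edges. Define

$$A_-=a+T_2+\tfrac\gamma2,\quad A_+=\bar a+\tfrac\gamma2,\quad B_-=b+T_1+\tfrac\gamma2,\quad B_+=\bar b+\tfrac\gamma2 .$$

The general solution of Eq. (1) has three parameters $(d,t_1,t_2)$:

$$a'=A_--d,\quad b'=B_--d,\quad \bar a'=A_++d-t_2,\quad \bar b'=B_++d-t_1 .\tag{2}$$

The admissible region $\Pi$ is the polytope on which these four quantities and $t_1,t_2$ are nonnegative. On $\Pi$, the parameter $d$ ranges from $-\min(A_+,B_+)$ to $\min(A_-,B_-)$. This interval has length

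$$\ell=\min(A_-,B_-)+\min(A_+,B_+)\le\min(A,B).$$

### B. The random solution

Ref. [2] uses the coordinates $\alpha_i=c_i/n_i$ for $i=1,2$, and

$$2\alpha_0=T_1+T_2+C_1+C_2+c_1+c_2-t_1-t_2 .$$

A trial is uniform in the box

$$|\alpha_1|,|\alpha_2|<1,\qquad |2\alpha_0-T_1-T_2-C_1-C_2|\le W,$$

which has volume $4W$. (This is the box of Ref. [2], with the weight term in its upper limit taken positive so that the box contains $\Pi$.) The first admissible trial is used. The value $K=\infty$ means that trials continue until one succeeds.

Equation (2) gives

$$\mathrm d\alpha_0=2\,\mathrm dd-\mathrm dt_1-\mathrm dt_2,\qquad n_1\,\mathrm d\alpha_1=2\,\mathrm dd-(1-\alpha_1)\,\mathrm dt_2,$$

and the mirror relation for $\alpha_2$. The $\alpha$-volume therefore has density

$$\frac{2(1-\alpha_1\alpha_2)}{n_1n_2}=\frac{4(a'\bar b'+\bar a'b')}{(n_1n_2)^2}\tag{3}$$

in the coordinates $(d,t_1,t_2)$.

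**Lemma 1.** *Let $\pi$ be the probability that one trial is admissible.*

*(a) $\pi\le7/8$ and $\pi\le5\sqrt{\ell/W}$.*

*(b) With probability at least $2(\ell/8W)^5$, a trial makes $a',\bar a',b',\bar b',t_1,t_2$ all at least $\ell/8$.*

*(c) For $z\in\Pi$ and $0<\eta\le W$, a trial lands in $\Pi$, within $\eta$ of $z$ in each coordinate, with probability at least $2(\eta\ell/8W^2)^5$.*

*Proof.* If $\alpha_1,\alpha_2<0$, then $c_1+c_2-t_1-t_2\le0$, which excludes the upper half of the range of $\alpha_0$. Thus $\pi\le7/8$.

The density (3) is at most $4/(n_1n_2)$. Integrating over $t_1,t_2$ and setting $\zeta=\min(a',b')$ gives

$$4W\pi\le4\int_0^\ell\log^2(W/\zeta)\,\mathrm d\zeta .$$

The inequality $\log^2x\le16e^{-2}\sqrt x$ for $x\ge1$ completes (a).

Take the cube of side $\ell/8$ centered at the middle value of $d$ and at $t_1=t_2=\ell/4$. All six outputs are at least $\ell/8$ on it, so the density is at least $8(\ell/8)^2/W^4$. This proves (b). For (c), contract the cube toward $z$ by the factor $\eta/W$. Its side and the lower bound on the outputs are both multiplied by that factor. ∎

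### C. The direct solution

If $K$ trials fail, each incoming force is continued along its line of action, and forces reaching the same lower edge are added. The ray from upper edge 1 reaches lower edge 1 when $T_1\le a$. It then contributes

$$(a',\bar a',t_1)=(a-T_1,\ \bar a+T_1,\ T_1).\tag{4}$$

Likewise, the ray from upper edge 2 *passes* when $T_2\le b$, contributing

$$(b',\bar b',t_2)=(b-T_2,\ \bar b+T_2,\ T_2).\tag{5}$$

When $T_2>b$, this ray is *captured*. It reaches lower edge 1 and contributes $(a',\bar a',t_1)=(T_2-b,\ b,\ N_2)$.

The weight of the cell adds nonnegative amounts, totalling $2\gamma$, to the six outputs. No other property of that addition will be used. In particular, Eq. (2) holds up to $O(\gamma)$ with an admissible $d$.

### D. Rows and columns

The layers are infinite and are numbered $j=1,2,\dots$, with no load on the top. Vertical balance gives $\langle W\rangle=2\gamma j$. The normalized weight is thus $w_j=W/(2\gamma j)$, with mean 1.

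Label the cells so that $(u,v)$ receives edge 1 from $(u-1,v)$ and edge 2 from $(u,v-1)$. A line of fixed $v$ is a *column* and a line of fixed $u$ is a *row*. Both are inclined at $45^\circ$. A column carries the variables $(a,\bar a,T_1)$ from row to row. Call $a+\bar a$ its *content* and $T_1$ its *tilt*.

Cells with $u,v\ge1$ do not influence cells with $u\le0$ or $v\le0$. After fixing the latter, we may generate a rectangle of the former one whole column at a time.

The lower bounds use the usual large-deviation device of making *demands* on cells. A demand may depend on everything generated earlier, including later rows of earlier columns. Its *cost* is minus the logarithm of its conditional probability. If the total cost is at most $\Sigma$ along every history that meets the demands, then all demands are met with probability at least $e^{-\Sigma}$. This follows by backward induction on the cells.

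## II. LARGE FORCES AT FINITE CUTOFF

Say that the model *freezes* if, for every $\delta>0$, the depths $j$ with $\Pr(\ell\ge\delta\gamma j)\ge\delta$ form a set of density zero. Lemma 1(a) gives

$$\Pr(\text{the cell is randomized and } w_j\ge\epsilon)\le\Pr(\ell\ge\delta\gamma j)+5K\sqrt{\delta/2\epsilon}.$$

If the model freezes, the left side tends to zero on average over depth, for every $\epsilon>0$. The direct solution then governs essentially all loaded cells. This is the opposite of the behavior reported in Ref. [2], where 97% of the cells are randomized.

**Theorem 1.** *Let $1\le K<\infty$. Either the model freezes, or there is a constant $C$ such that, for all large $s$,*

$$\limsup_{j\to\infty}\Pr(w_j>s)\ \ge\ \exp\!\big(-Cs^{8/9}\log s\big).\tag{6}$$

*In the second case, if $w_j$ converges in distribution to $w$, then $\Pr(w\ge s)$ obeys the same bound and $\langle e^{\lambda w}\rangle=\infty$ for every $\lambda>0$.*

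The last statement follows from Eq. (6) because $[s,\infty)$ is closed. To prove Eq. (6), assume that the model does not freeze. We build a barrier of strong chains, let it collect $A$-force over $H$ rows, and then gather that force onto one edge. Only $O(H^{8/9})$ cells require expensive demands.

### A. Forces entering a strip

Let $p$ be a large integer, and set

$$H=p^9,\quad M=p^8,\quad D=\tfrac14p^7,\quad \Lambda=p^6,\quad \theta=p^{-6},\quad \eta=p^{-40}.$$

Let cell $(u,v)$ have depth $J+u+v$, with $J\ge1/\eta$. Choose units in which $\gamma=1/J$. Then $\langle W\rangle\le4$ for all cells considered below.

Call row $u$ *good* if the force entering $(u,1)$ from $(u,0)$ has $b\ge\delta$ and $T_2\ge\delta$. There is a $\delta\in(0,1)$, independent of $p$, such that the expected number of good rows in $[1,H]$ is at least $\delta H$ for arbitrarily large $J$.

To see this, use the failure of freezing. For some $\delta_0>0$ and arbitrarily large $J$, a fixed fraction of the cells $(u,0)$ have $\Pr(\ell\ge\delta_0)\ge\delta_0$. With probability at least $\delta_0/2$, such a cell has both $\ell\ge\delta_0$ and $W\le8/\delta_0$. Lemma 1(b) then applies.

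Put

$$Q=50H/\delta,\qquad r=\lceil1000/\delta^3\rceil,\qquad k=r\lceil 2Q/D+5\rceil=O(p^2).$$

Consider the strip $1\le u\le2H$, $1\le v\le k$. At least $\delta H/2$ rows in $[1,H]$ are good with probability at least $\delta/2$. The sum of $N+T$ over the edges entering the strip has mean at most $12H$. Hence, with probability at least $\delta/4$, both of the following hold:

- There are at least $\delta H/2$ good rows in $[1,H]$.
- The total $A$-force and $B$-force supplied to the strip, including its weight, is at most $Q$.

Fix incoming forces with these properties.

Two kinds of demand will be used. To *steer* a cell with $\ell\ge\eta$ to a point of $\Pi$ is to demand that its first trial land in $\Pi$ within $\eta$ of that point. By Lemma 1(c), this costs $O(\log p)$. Demanding the direct solution costs at most $K\log8$, and at most $2K\pi$ when $\pi\le1/2$.

Steering and gravity introduce errors $O(\eta)$ per cell. The strip has $O(p^{11})$ cells, and errors will be summed over at most all pairs of cells. The signs $\approx,\lessapprox,\gtrapprox$ denote relations valid up to $O(p^{22}\eta)$, which is much smaller than $\theta$.

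### B. A barrier of strong chains

A *barrier* is a block of $r$ adjacent columns. It is *ready* if every column has $a\ge M-1$ and tilt $\approx0$, and the first column has $\bar a\gtrapprox\theta$.

A barrier *coasts* under the following demands. In rows whose index is a multiple of $p$, each cell with $T_1\ge\eta$ is steered to $(d,t_1,t_2)=(0,0,0)$. Every other cell uses the direct solution.

**Lemma 2.** *Let a ready barrier coast through rows in which the total $N_2$ entering it is $X\le D$. Each column keeps $a\ge M/2$. Up to the stated errors, neither its content nor its $\bar a$ decreases, and its values of $B$ sum to at most $(p+1)X$. The total $A$-force leaving the barrier sideways is $\lessapprox X/r$.*

*Proof.* The total $N_2$ entering any one column is $\lessapprox X$. Tilt is gained by capture and removed every $p$ rows. Each entering $N_2$ thus contributes to at most $p$ later values of $T_1$, and

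$$\sum_uT_1\lessapprox pX\le M/4 .$$

By Eq. (4), $a$ falls by at most $T_1$ per row. Inductively $a\ge M/2>T_1$, so Eq. (4) always applies in direct cells, and $\ell\ge\eta$ in the cells to be steered. This proves the statements about individual columns.

Now follow one row through the barrier. After a capture or a steered cell, $t_2\approx0$, and it stays so. A ray that passes all $r$ cells keeps its $T_2$ and, by Eq. (5), loses $T_2$ from $b$ at each cell. For such a ray, $rT_2\lessapprox b\le N_2$. Summing over rows bounds the leakage. ∎

### C. Moving the barrier

Coasting uses up $a$, so the barrier must occasionally be moved. Give each of $h\le k$ adjacent columns a *reserve* $\kappa\ge\theta$, with $\kappa=\infty$ in the last column. The *transport rule* steers every cell with $\ell\ge\eta$ to

$$d=\min\{B_-,(A_--\kappa)^+\},\qquad t_1=B_++d,\qquad t_2=(A_++d-\theta)^+ .\tag{7}$$

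In cells with $\ell<\eta$ it demands the direct solution. Equations (2) and (4) give the following facts, each up to $O(\eta)$.

1. Always $d\ge0$ and $a'\ge\min(A_-,\kappa)$. Moreover, either $a'\le\kappa$ or $b'=0$.
2. In a steered cell, $\bar b'=0$ and $\bar a'=\min(\bar a+d,\theta)$. In a direct cell, $d=0$, $\bar b'\le\bar b$ and $\bar a'\le\bar a$.
3. In a direct cell with $a\ge\theta/2$, we have $B_-<\eta$, so Eq. (4) applies and $\bar a'\ge\bar a$. If also $\bar a\ge\theta/2$, then $B_+<\eta$.

Call a column *primed* if $a\gtrapprox\theta$ and $\bar a\gtrapprox\theta$. A primed column stays primed under the rule and emits $\bar b'\approx0$. If the first column is primed, every column of the group therefore emits $\bar b'\approx0$.

**Lemma 3.** *Apply the transport rule for $2\Lambda$ rows, with the first column primed. Suppose that the total $N_2$ entering in the first $\Lambda$ rows is at least $\beta$, where $\beta\Lambda\ge2hQ$. Then there are rows $u_1\le\dots\le u_{h-1}$ such that the $v$th column leaves row $u_v$ with $a'\lessapprox\kappa_v$.*

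*By that row, the column has passed on all the $A$-force it has received, less an amount $\lessapprox\kappa_v+\theta$. If $\kappa_v=\theta$ and initially either $\bar a\lessapprox\theta$ or $a\ge M/2$, the same holds with its initial content included in the force received.*

*Proof.* Place a pointer on the first column. In each row, advance it for as long as its current cell satisfies the first alternative in fact 1. Suppose it never reaches the last column.

In every row it then stops at a cell with $b'\approx\bar b'\approx0$, so no $B$-force gets past it. In each of the last $\Lambda$ rows, the incoming tilts of the columns up to the stopping cell therefore total $\gtrapprox\beta$. Summing $b'=b+T_1+\gamma/2-d$ along the row shows that the values of $d$ also total $\gtrapprox\beta$.

On the other hand, summing $a'=a+T_2+\gamma/2-d$ down a column gives $\sum_ud\lessapprox Q$. Thus $\beta\Lambda\lessapprox hQ$, a contradiction. Let $u_v$ be the row in which the pointer leaves column $v$.

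By fact 2, $\bar a$ never rises above the larger of $\theta$ and its initial value, up to errors. Conservation of $A$-force gives the second assertion. Finally, $a$ cannot fall from $M/2$ to $\theta$ through direct cells alone, and after one steered cell $\bar a\lessapprox\theta$. This gives the last assertion. ∎

A *handover* applies Lemma 3 to an old barrier, with reserves $\theta$, together with the next $r$ columns, with reserves $M,\dots,M,\infty$. It ends with one additional *release row*, in which all reserves are infinite. We use

$$\beta=\frac{D\Lambda}{4H}=\frac{p^4}{16},$$

so that $\beta\Lambda\ge4rQ$ for large $p$.

Suppose that the old barrier has total content at least $(r+\frac12)M$, that all its columns have $a\ge M/2$, and that its first column is primed. We check that the new barrier is ready.

By Lemma 3, the new block receives all but $\lessapprox2r\theta$ of the old content, and each new column receives more than $M$. By fact 1, each ends with $a\gtrapprox M$. The last column keeps what it receives in $a$, so the new total content is at least the old total minus 1.

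The first new column receives more than $2M$ by the time the pointer leaves it, and then has $a\lessapprox M$. Its values of $d$ therefore sum to $\gtrapprox M$. Appreciable values of $d$ occur only in steered cells with $A_->M$, and from the first such cell onward $a\gtrapprox M$. Facts 2 and 3 then bring $\bar a$ to $\theta$ and keep it there.

In the release row, $d\approx0$ throughout. Since $t_1\lessapprox\bar b+d$, every tilt becomes $\approx0$ except in the first old column. There the tilt is $\lessapprox$ the $N_2$ that entered in the release row. In particular, the new barrier is ready.

We also need to prime columns whose state is unknown. This can be done in any good row. Steer column $v=1,\dots,h$ to

$$d=\frac{\delta}{2k}-3v\theta,\qquad t_1=0,\qquad t_2=A_++d-\theta .\tag{8}$$

Since $k^2\theta\to0$, these values of $d$ exceed $\delta/4k$. Inductively, each cell receives $T_2\gtrapprox d+2\theta$ and $b\ge\delta/3$. The steering is therefore allowed, and it leaves every column with $a'\ge\theta$ and $\bar a'\approx\theta$.

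### D. Assembling a large force

Divide $[1,H]$ into windows of length $L=\lceil8(r+2)/\delta^2\rceil M$, discarding any remainder. Call a window *rich* if it contains at least $\delta L/4$ good rows. The rich windows contain at least $\delta H/4-L$ good rows in all.

*Opening.* In the first good row of the first rich window, prime column 1. Then apply the transport rule to that column alone, with infinite reserve. After $\lceil\delta L/8\rceil$ further good rows, it has $a\ge(r+1)M$.

Some run of at most $\Lambda$ of the remaining rows in the window contains at least $\delta\Lambda/10$ good rows, and hence supplies $N_2\ge\beta$. Start a handover there, with column 1 in place of the old barrier. This produces the first ready barrier.

In the last rich window, choose $\Lambda$ consecutive rows containing at least $\delta\Lambda/4$ good rows. Let $u_f$ be the first of these good rows. For large $p$, at least $\delta H/5$ good rows lie between the end of the opening and $u_f$.

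*Collection.* Let $R_i$ be the total $N_2$ entering the $i$th barrier from the time it is ready until just before $u_f$. This is known before its columns are generated. If $R_i\le D$, let the barrier coast until $u_f$.

Otherwise, consider the rows from the one in which the running total first exceeds $D/2$ through the one in which it first exceeds $D$. They supply more than $D/2$, so some run of at most $\Lambda$ of them supplies at least $\beta$. Coast until the first row of that run, and start a handover there. Lemma 2 applies to the coasting. After the handover, make no demands on the old columns until $u_f$. A handover that reaches $u_f$ is cut short.

Let $X_i$ be the part of $R_i$ that enters before the release row. Then $X_i>D/2$. All of it has left the old barrier by the end of the release row, so

$$R_{i+1}\lessapprox R_i-X_i,\qquad R_1\le Q .\tag{9}$$

There are thus at most $2Q/D+2$ barriers, and they fit within the first $k-1$ columns. Their total contents stay above $(r+\frac12)M$, as each handover requires. Equation (9) also shows that the total $N_2$ received during all coasting is $\lessapprox Q$.

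Now count the $A$-force in all columns up to the last column of the current barrier. During a handover, count up to the last new column, and include only its $a$. This quantity gains the $T_2$ entering column 1. It loses only the leakage in Lemma 2, which totals $\lessapprox Q/r\le\delta^2H/20$. Just before row $u_f$, the first $k-1$ columns therefore hold at least

$$\delta^2H/5-\delta^2H/20-1\ \ge\ \delta^2H/7 .$$

*Closing.* Prime all $k$ columns in row $u_f$. Then apply the transport rule for $2\Lambda$ rows, with reserves $\theta,\dots,\theta,\infty$. The first $\Lambda$ rows supply $N_2\ge\delta^2\Lambda/5$, and $\delta^2\Lambda^2/5\ge2kQ$ for large $p$. By Lemma 3, column $k$ ends with $a\ge\delta^2H/8$. Its next cell has $w\ge\delta^2H/32$.

*Cost.* The opening involves $O(L)$ cells, the handovers $O(p^2\Lambda)$, the steered coasting rows $O(H/p)$, and the closing $O(k\Lambda)$. Each count is $O(p^8)$, and each of these cells costs $O(\log p)$.

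It remains to count the direct cells during coasting. There are at most $rH$ of them. Each has $W\ge M/2$ and $B\lessapprox2D$, so $\pi\le5\sqrt{2B/M}\le1/2$. By Lemma 2, their values of $B$ total $O(pQ)$. The Cauchy–Schwarz inequality bounds their total cost by

$$O\big(\sqrt{HpQ/M}\big)=O(p^{11/2}).$$

The final cell lies in one of at most $2H$ rows. Hence, for arbitrarily large $J$, some fixed cell below depth $J$ satisfies

$$\Pr\big(w\ge\delta^2p^9/32\big)\ \ge\ \frac{\delta}{8H}\,e^{-C'p^8\log p}.$$

Taking the least $p$ with $\delta^2p^9/32>s$ proves Theorem 1. ∎

## III. LARGE FORCES WITHOUT A CUTOFF

When $K=\infty$, every cell has the law proportional to Eq. (3), and no alternative such as freezing is needed.

**Theorem 2.** *Let $K=\infty$. If $\sup_j\langle w_j^3\rangle<\infty$, then there is a constant $C$ such that*

$$\limsup_{j\to\infty}\Pr(w_j>s)\ge e^{-Cs}$$

*for all large $s$. Whether or not the third moments are bounded, there is a finite $\lambda$ for which $\sup_j\langle e^{\lambda w_j}\rangle=\infty$.*

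The second assertion follows from the first, since unbounded third moments make every positive exponential moment unbounded. The first rests on two estimates that are uniform in the incoming forces.

**Lemma 4.** *For $K=\infty$ and given incoming forces,*

*(a) $\langle t_1+t_2\rangle\ge\frac13\min(A,B)$;*

*(b) $\Pr(d\le\epsilon\ell)\ge c\,\epsilon^4$ for $0<\epsilon\le\frac12$, with an absolute constant $c>0$.*

*Proof.* Put

$$\xi=d+\min(A_+,B_+)\in[0,\ell],\qquad x_1=\frac{A_++d}{A},\qquad x_2=\frac{B_++d}{B}.$$

Integrating Eq. (3) over $t_1,t_2$ shows that $\xi$ has density proportional to

$$\rho(\xi)=x_1f(x_2)+x_2f(x_1),\qquad f(x)=-\log(1-x)-x .$$

This density is increasing, so $\langle\xi\rangle\ge\ell/2$. Consequently

$$\langle A_++B_++2d\rangle\ge\ell+|A_+-B_+|\ge\min(A,B).$$

At fixed $d$ and $t_1$, Eq. (3) divided by $\bar a'$ is decreasing in $\bar a'$. The mean of $\bar a'$ is therefore at most $\frac23(A_++d)$, and that of $t_2$ is at least $\frac13(A_++d)$. Adding the mirror inequality proves (a).

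For (b), $f(x)$ lies between two constant multiples of $x^2[1-\log(1-x)]$. Let $g_i(\xi)=1-\log(1-x_i)$. Since $1-x_i$ is affine in $\xi$, decreasing and nonnegative,

$$g_i(0)\le g_i(\xi)\le g_i(0)\Big[1+\log\frac{\ell}{\ell-\xi}\Big].$$

The function $\phi(\xi)=x_1x_2[x_1g_1(0)+x_2g_2(0)]$ is a cubic in $\xi$ with nonnegative coefficients. Thus $(\xi/\ell)^3\phi(\ell)\le\phi(\xi)\le\phi(\ell)$. It follows that

$$\int_0^{\epsilon\ell}\rho\,\mathrm d\xi\ge c_1\epsilon^4\ell\,\phi(\ell),\qquad \int_0^\ell\rho\,\mathrm d\xi\le c_2\,\ell\,\phi(\ell),$$

with absolute constants $c_1,c_2>0$. Since $d\le\xi$, this proves (b). ∎

*Proof of Theorem 2.* Assume that the third moments are bounded. The Appendix shows that $\tau_j=\langle t_2\rangle_j/(\gamma j)$ does not tend to zero on average over depth.

Use the coordinates and units of Section II A. There is then a $\delta\in(0,1)$ such that, for every $H$ and arbitrarily large $J$, the forces entering column 1 satisfy $\sum_{u=1}^H\langle T_2\rangle\ge\delta H$.

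Demand $d\le\epsilon\ell$ in these $H$ cells. Since $\ell\le B$, the column ends with

$$a\ge\sum T_2-\epsilon\sum B .$$

Each cell also has $t_1\le N_2+\gamma+\epsilon B$. Summing $B=N_2+T_1+\gamma$ gives

$$\sum B\le2Z,\qquad Z=2\sum N_2+T_1(1,1)+2H\gamma,\qquad \langle Z\rangle\le14H .$$

Take $\epsilon=\delta/56$. The variable $Y=\sum T_2-2\epsilon Z$ depends only on the incoming forces. It has mean at least $\delta H/2$ and second moment $O(H^2)$. Hence $Y\ge\delta H/4$ with probability at least some $c'>0$ independent of $H$ and $J$.

By Lemma 4(b), the next cell in the column has $w\ge\delta H/16$ with probability at least $c'(c\,\epsilon^4)^H$. Taking $H$ proportional to $s$ proves the theorem. ∎

## IV. CONCLUSIONS

Ref. [2] asked whether a limiting weight distribution of the α-model has the same form as that of the $q$-model. For every finite cutoff, Theorem 1 shows that it does not have an exponential tail, provided the model keeps randomizing its loaded cells. A persistent fraction of such cells and a persistent decay $e^{-1.3w}$ cannot both occur.

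The reason is that the direct solution, however rarely it is used overall, is used almost always on strong, nearly aligned chains. Such chains can then grow by capture, at a cost per unit weight that tends to zero. Since the constants in the proof are large, this does not conflict with an exponential fit over the range that was simulated.

Several questions remain open. Freezing has not been excluded mathematically for finite $K$, although the data of Ref. [2] speak against it. Both theorems give lower bounds only, and the exponent $8/9$ is not claimed to be optimal. The barrier of Section II relies on the direct solution, so the tail for $K=\infty$ may well be exponential; Theorem 2 proves the lower-bound half of that statement. Neither the existence of the large-depth limit nor Janssen scaling in the silo is proved here.

## APPENDIX: THE TANGENTIAL FORCES DO NOT VANISH FOR $K=\infty$

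The argument is a lattice version of the interaction identity of Varadhan and Bony, described in Ref. [8]. It is closely related to the conservation of tile area used in Ref. [7].

Assume $\sup_j\langle w_j^3\rangle<\infty$, and suppose that $J^{-1}\sum_{j\le J}\tau_j\to0$. Then also $J^{-1}\sum_{j\le J}\tau_j^{1/2}\to0$. By reflection symmetry, both edge types in layer $j$ have $\langle t\rangle=\gamma j\tau_j$ and $\langle n\rangle=\gamma j(1-\tau_j)$.

Number the cells of a layer from left to right by $x$, and define

$$S_j=\sum_{x\ge1}\operatorname{Cov}\big(B_j(0),A_j(x)\big).$$

The sum is finite because sufficiently distant cells have no common ancestors, and $S_1=0$. The cell below $x$ and $x+1$ has

$$A=t_2(x)+n_1(x+1)+\gamma,\qquad B=n_2(x)+t_1(x+1)+\gamma .$$

Translation invariance gives

$$S_{j+1}-S_j=\operatorname{Cov}\big(t_1(0),t_2(0)\big)-\operatorname{Cov}\big(n_2(0),n_1(1)\big).$$

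The last two forces are $N_2$ and $N_1$ for one cell in layer $j+1$. Summing over layers and dropping $\langle t_1t_2\rangle\ge0$ yields

$$S_J+\sum_{j=2}^{J}\langle N_1N_2\rangle_j\ \ge\ \gamma^2\sum_{j=1}^{J-1}j^2(1-2\tau_j)=\big(\tfrac13-o(1)\big)\gamma^2J^3 .\tag{A1}$$

By the Cauchy–Schwarz inequality and Lemma 4(a),

$$\langle N_1N_2\rangle_j\le\langle W\min(A,B)\rangle\le\langle\min(A,B)\rangle^{1/2}\langle W^3\rangle^{1/2}=O\big(\gamma^2j^2\tau_j^{1/2}\big).$$

The sum on the left of Eq. (A1) is therefore $o(\gamma^2J^3)$.

To bound $S_J$, trace the cells $x=1,\dots,R$ of layer $J$ up their columns. By conservation, $\sum_{x=1}^RA_J(x)$ equals a constant, plus the forces $t_2$ entering this band on the left, minus those leaving it on the right. Each side has one such force per layer. For large $R$, those on the right are independent of $B_J(0)$. Writing $t_2^{(j)}$ for those on the left, we obtain

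$$S_J\le\sum_{j<J}\big\langle B_J(0)\,t_2^{(j)}\big\rangle\le\sum_{j<J}\big\langle t_2^{(j)}\big\rangle^{1/2}\big\langle t_2^{(j)}B_J(0)^2\big\rangle^{1/2}=O\Big(\gamma^2J^2\sum_{j<J}\tau_j^{1/2}\Big).$$

This is also $o(\gamma^2J^3)$, contradicting Eq. (A1). Hence $\limsup_J J^{-1}\sum_{j\le J}\tau_j>0$. ∎
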